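\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\title[Matchings in $k$-partite $k$-uniform hypergraphs]{Exact $\ell$-degree thresholds for matchings in $k$-partite $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimum vertex-degree threshold for perfect matchings in balanced $k$-partite $k$-graphs was found by Lo and Markstr\"om for $k=3$, by Lu, Wang and Yuan for $k=4$, and by Han, Lu, Wang and Yuan for $k\ge5$. We obtain the exact minimum $\ell$-degree threshold for every $1\le\ell\le k-2$ and every matching size, when the class size $n$ is large. In some cases the answer involves a polynomial defined by a finite optimization problem that does not depend on $n$. For perfect matchings we give a closed formula outside at most $\lfloor\ell/2\rfloor$ residue classes of $n$ modulo $k$, and in all residue classes when $\ell=2$. Unlike in the non-partite problem, the space and parity barriers do not always give the threshold. For example, if $\ell=2$, $k\ge7$ and $n\equiv2\pmod k$, then it is given by a construction based on the Fano plane.
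\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $k$-element subsets, its edges. A \emph{matching} is a family of disjoint edges, and $\nu(H)$ denotes the largest size of a matching. A matching that covers $V(H)$ is \emph{perfect}. The \emph{degree} of a set of vertices is the number of edges that contain it. The Dirac problem for matchings asks how large the degrees of all $\ell$-sets must be to guarantee a perfect matching, or a matching of a prescribed size.

For general $k$-graphs, the perfect matching problem has now been solved. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the exact threshold for $\ell=k-1$, and Treglown and Zhao~\cite{TZ} found it for $\ell\ge k/2$. H\`an, Person and Schacht~\cite{HPS} conjectured that the threshold density is always
\[
\max\Big\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-\ell}\Big\},
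\]
where the two terms come from a parity barrier and a space barrier. Through the reductions in~\cite{AFHRRS,FJ}, this follows from the recent work on Feige's conjecture by Fu et al.~\cite{FHWYZZ} and by Nie and Wei~\cite{NW}. Han, Lu, Wang and Yuan~\cite{HLWY1} then showed that the two barriers give the exact threshold for all $k$ and $\ell$.

\subsection{Matchings in $k$-partite $k$-graphs}
A $k$-graph is \emph{$k$-partite}, with classes $V_1,\dots,V_k$, if these sets partition the vertices and each edge has one vertex in each of them. A set of vertices is \emph{legal} if it has at most one vertex in each class, and \emph{balanced} if it has equally many vertices in all classes. We call $H$ a \emph{$(k,n)$-graph} if it is a $k$-partite $k$-graph whose classes all have size $n$. For such $H$, let $\delta_\ell(H)$ be the least degree of a legal $\ell$-set. Let $m'_\ell(k,n)$ be the least integer such that $\delta_\ell(H)\ge m'_\ell(k,n)$ forces a perfect matching in every $(k,n)$-graph $H$.

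The two ends of the range of $\ell$ are understood for large $n$. Following work of K\"uhn and Osthus~\cite{KO} and of Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS}, the value of $m'_{k-1}(k,n)$ was determined by Lu, Wang and Yu~\cite{LWYu2}. Codegree conditions for smaller matchings are given in~\cite{HZZ,LWYu1}. Lo and Markstr\"om~\cite{LM} determined $m'_1(3,n)$, and they also treated vertex-degree conditions for matchings of size at most about $n/k^7$. Lu, Wang and Yuan~\cite{LWY} determined $m'_1(4,n)$. Building on that paper and on an inequality of Cao, Liu and Zhang~\cite{CLZ}, Han, Lu, Wang and Yuan~\cite{HLWY2} determined $m'_1(k,n)$ for all $k\ge5$. Between the two ends, Pikhurko~\cite{Pik} proved that $m'_\ell(k,n)\sim n^{k-\ell}/2$ for $\ell\ge k/2$. We know of no earlier exact result for $2\le\ell\le k-2$.

\subsection{Extremal constructions and main results}
Throughout the paper we fix $k\ge3$ and $1\le\ell\le k-2$, and we put
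\[
r=k-\ell,\qquad \theta=1-(1-1/k)^r .
\]
Note that $\theta\ne1/2$, since $k-1\ge2$ is coprime to $k$. For $0\le m<n$, let
\[
D(n,m)=\max\{\delta_\ell(H): H\text{ is a $(k,n)$-graph with }\nu(H)\le m\}.
\]
Thus $D(n,m)+1$ is the threshold for a matching of size $m+1$, and $m'_\ell(k,n)=D(n,n-1)+1$. We always write
\[
m=qk+s\quad\text{with }0\le s<k,\qquad N=n-q .
\]
We use three constructions.

\smallskip\noindent
\emph{The space barrier.} Fix a set $W$ of $m$ vertices, and take as edges all legal $k$-sets that meet $W$. The matching number is at most $m$. If the numbers $|W\cap V_i|$ are $w_1\le\dots\le w_k$, then the minimum $\ell$-degree is $n^r-\prod_{i\le r}(n-w_i)$. For $s\ge\ell$, choose $W$ as in~\cite{LM,LWY}: put $q+1$ vertices into as many classes as possible, and put the remaining vertices into one further class. Let $P(n,m)$ be the resulting value of $\prod_{i\le r}(n-w_i)$. When $q\ge k$,
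\begin{equation}\label{eq:P}
P(n,m)=(N-1)^{r-1}(N-1+k-s).
\end{equation}

\smallskip\noindent
\emph{The padded barrier.} To \emph{pad} a $(k,n)$-graph $H$ by $p$ means to add $p$ new vertices to each class, together with all legal $k$-sets that contain a new vertex. This raises the matching number by at most $kp$. It does not change the legal $k$-sets that are not edges, which we call \emph{non-edges}. Hence it preserves
\[
\bar\delta(H):=n^r-\delta_\ell(H),
\]
the largest number of non-edges through a legal $\ell$-set. For $0\le s\le\ell$ put
\[
\Phi_s(N)=D(N,s).
\]
Padding an optimal $(k,N)$-graph by $q$ shows that $D(n,m)\ge n^r-N^r+\Phi_s(N)$.

\smallskip\noindent
\emph{The parity barrier} (compare~\cite{KO}). Choose $B_i\subseteq V_i$ with $|B_i|=\lfloor n/2\rfloor$ for $i\ge2$, and with $|B_1|\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ such that $B=\bigcup_iB_i$ has odd size. Take as edges the legal $k$-sets with an even number of vertices in $B$. There is no perfect matching. A legal $\ell$-set that misses the classes $V_i$, $i\in J$, has degree $\frac12\big(n^r\pm\prod_{i\in J}(n-2|B_i|)\big)$ for one choice of the sign. Since $|J|=r\ge2$, the product is $0$ for even $n$ and has absolute value $1$ for odd $n$. Hence $D(n,n-1)\ge\lfloor n^r/2\rfloor$.

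\smallskip
Define
\[
d_{k,\ell}(n,m)=
\begin{cases}
n^r-N^r+\Phi_s(N), & s<\ell,\\
\max\{n^r-N^r+\Phi_\ell(N),\ n^r-P(n,m)\}, & s=\ell,\\
n^r-P(n,m), & s>\ell .
\end{cases}
\]
Our first result says that one of the three constructions is always optimal.

\begin{theorem}\label{thm:all}
There is $n_0=n_0(k)$ such that for all $n\ge n_0$,
\[
D(n,m)=
\begin{cases}
d_{k,\ell}(n,m), & 0\le m\le n-2,\\
\max\{d_{k,\ell}(n,n-1),\ \lfloor n^r/2\rfloor\}, & m=n-1.
\end{cases}
\]
\end{theorem}

The function $\Phi_s$ concerns only matchings of bounded size, and clearly $\Phi_0=0$. The next theorem describes it for $s\ge1$. Let $c_\ell$ be the largest integer $c$ for which there is an intersecting $(\ell+1)$-graph in which every set of at most $\ell$ vertices is disjoint from at least $c$ edges. This constant was introduced by Frankl and Wang~\cite{FW}, who denote it by $m_\ell(\ell+1)$.

\begin{theorem}\label{thm:phi}
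Let $1\le s\le\ell$ and $j=\lceil(\ell+1)/s\rceil$. The following hold for all sufficiently large $N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi_s(N)$ is a polynomial in $N$, given by the finite formula~\eqref{eq:finite}. It has degree $r-j$ if $j\le r$, and it is zero otherwise.
\item If $\ell<2s<k$, then $\Phi_s(N)=N^r-N^{k-2s-1}(N-1)^{2s-\ell}(N+2s-\ell)$.
\item If $\ell=2$, then $\Phi_1(N)=2N-1$ for $k=6$, and $\Phi_1(N)=2N^{k-5}-N^{k-7}$ for $k\ge7$.
\item If $k$ is large in terms of $\ell$, then the leading coefficient of $\Phi_1$ is $c_\ell$.
\end{enumerate}
\end{theorem}

For perfect matchings, the two theorems combine as follows.

\begin{theorem}\label{thm:perfect}
Let $n$ be sufficiently large. Write $n-1=qk+s$ with $0\le s<k$, and let $N=n-q$. If $(1-1/k)^{k-\ell}>1/2$, then
\[
m'_\ell(k,n)=\lfloor n^{k-\ell}/2\rfloor+1 .
\]
Otherwise,
\[
m'_\ell(k,n)=n^r+1-
\begin{cases}
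N^r, & s=0,\\
N^r-\Phi_s(N), & 1\le s\le\ell/2,\\
N^{k-2s-1}(N-1)^{2s-\ell}(N+2s-\ell), & \ell/2<s<\ell,\\
(N-1)^{r-1}(N-1+k-s), & \ell\le s<k .
\end{cases}
\]
\end{theorem}

The case $\ell=1$ consists of the theorems of~\cite{LM,LWY,HLWY2}. The two middle lines do not occur there, and in these two lines the threshold is strictly larger than what any space barrier gives (Remark~\ref{rem:space}). By Theorem~\ref{thm:phi}(iii), the formula for $m'_2(k,n)$ is explicit for every $k\ge4$.

For $\ell\ge3$ and $1\le s\le\ell/2$, we do not obtain a closed form for the polynomial $\Phi_s$. By Theorem~\ref{thm:phi}(iv), any closed formula for $m'_\ell(k,n)$ valid for all $k$ would also determine $c_\ell$. Frankl and Wang~\cite{FW} proved that $c_2=2$, $c_3=3$ and $c_\ell>\ell$ for $\ell\ge4$. As far as we know, $c_\ell$ has not been determined for any $\ell\ge4$.

We write $\alpha\ll\beta$ to mean that $\alpha>0$ is sufficiently small in terms of $\beta$ and $k$. The notation $a=b\pm c$ stands for $|a-b|\le c$, and $x_+=\max\{x,0\}$. Implicit constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. A $(k,n)$-graph is \emph{$\eps$-close to the space barrier}, or simply \emph{$\eps$-close}, if there are sets $X_i\subseteq V_i$ with $|X_i|\ge(1-1/k-\eps)n$ whose union contains at most $\eps n^k$ edges.

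\subsection*{Organization}
As in~\cite{LWY,HLWY2}, we distinguish a close case and a non-close case. Section~2 finds an almost perfect fractional matching with small weights in the non-close case. Section~3 completes that case by means of an absorbing lemma which remains valid below density $1/2$. Section~4 treats the close case. Theorem~\ref{thm:phi} is proved in Section~5, and Theorems~\ref{thm:all} and~\ref{thm:perfect} are proved in Section~6.

\section{Almost perfect fractional matchings}

A \emph{fractional matching} of $H$ is a function $f:E(H)\to[0,1]$ whose sum over the edges through any one vertex is at most $1$. Its \emph{size} is $\sum_ef(e)$. For a function $g$ on the vertices we write $g(S)=\sum_{v\in S}g(v)$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:frac}
Let $1/n\ll1/C\ll\sigma\ll\gamma\ll\eps\ll1/k$. Let $H$ be a $(k,n)$-graph with $\delta_\ell(H)\ge(\theta-\gamma)n^r$ that is not $\eps$-close. Then $H$ has a fractional matching $f$ of size at least $(1-\sigma)n$ such that $f(e)\le Cn^{1-k}$ for every edge $e$.
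\end{theorem}

Following Alon et al.~\cite{AFHRRS}, we use duality to reduce this to a statement about independent random variables.

\begin{lemma}\label{lem:prob}
Let $\gamma\ll\eps$. Let $Z_1,\dots,Z_k$ be independent random variables with values in $[0,1]$ and with $\sum_i\EE Z_i\le1$. Suppose that $\PP(\sum_{i\in J}Z_i\ge1)\ge\theta-\gamma$ for every $r$-set $J\subseteq[k]$. Then $\PP(Z_i<1/k)\ge1-1/k-\eps$ for every $i\in[k]$.
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\subsection{Proof of Theorem~\ref{thm:frac}}
Suppose that there is no such $f$. By linear programming duality, there are nonnegative functions $g$ on $V(H)$ and $h$ on $E(H)$ such that $g(e)+h(e)\ge1$ for every edge $e$, and
\[
g(V(H))+Cn^{1-k}\sum_eh(e)<(1-\sigma)n .
\]
Let $\rho=\sigma/2$, and call an edge $e$ \emph{light} if $g(e)<1-\rho$. A light edge has $h(e)>\rho$, so there are at most $n^k/(C\rho)$ light edges.

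Let $T_i$ consist of $\lceil\rho n\rceil$ vertices of least weight in $V_i$. Put $a_i=\max_{v\in T_i}g(v)$, $a=\sum_ia_i$ and $b=1-\rho-a$. At least $(1-\rho)n$ vertices of $V_i$ have weight at least $a_i$. Since $1-\sigma\le(1-\rho)^2$, this gives
\[
0\le\sum_{i=1}^k\sum_{v\in V_i}(g(v)-a_i)_+\le g(V(H))-(1-\rho)an<(1-\rho)bn .
\]
In particular $b>0$. For $v\in V_i$ define $g'(v)=\min\{1,(g(v)-a_i)_+/b\}$. Then $g'(V(H))\le n$, the function $g'$ vanishes on each $T_i$, and $g'(e)\ge1$ for every edge $e$ that is not light.

Choose $v_i\in V_i$ uniformly and independently, and let $Z_i=g'(v_i)$. Then $\sum_i\EE Z_i\le1$. Fix an $r$-set $J\subseteq[k]$. By averaging, some $\ell$-set $T$ with one vertex in each $T_i$, $i\notin J$, lies in at most $n^r/(C\rho^{\ell+1})\le\gamma n^r$ light edges. Since $g'(T)=0$, the degree condition at $T$ gives $\PP(\sum_{i\in J}Z_i\ge1)\ge\theta-2\gamma$.

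By Lemma~\ref{lem:prob}, each set $X_i=\{v\in V_i:g'(v)<1/k\}$ has at least $(1-1/k-\eps)n$ vertices. Every edge inside $\bigcup_iX_i$ is light, so there are at most $\eps n^k$ such edges. Thus $H$ is $\eps$-close, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:prob}}
We need the sharp form of Feige's inequality~\cite{FHWYZZ,NW} together with its equality case. The statement below is \cite[Theorem~2.5]{CLZ}, in the form quoted in~\cite{HLWY2}.

\begin{theorem}[Cao, Liu and Zhang~\cite{CLZ}]\label{thm:clz}
Let $Y_1,\dots,Y_r$ be independent nonnegative random variables with $\EE Y_i\le1$, and let $\lambda\ge r+1$. Then $\PP(\sum_iY_i<\lambda)\ge(1-1/\lambda)^r$. Equality holds if and only if $\PP(Y_i=0)=1-1/\lambda$ and $\PP(Y_i=\lambda)=1/\lambda$ for every $i$.
\end{theorem}

The compactness argument and the change of variables below are those used for $\ell=1$ in~\cite{HLWY2}.

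Suppose that the lemma fails for some $\eps$, and take a sequence of counterexamples with $\gamma\to0$. Passing to a subsequence, we may assume that each of the $k$ distributions converges weakly. Let $Z_1,\dots,Z_k$ be independent variables with the limit distributions. Their means $\mu_i$ have sum at most $1$. By the portmanteau theorem for closed sets, $\PP(\sum_{i\in J}Z_i\ge1)\ge\theta$ for every $r$-set $J$. By the same theorem for open sets, we obtain a contradiction if we show that $\PP(Z_i=0)=1-1/k$ for all $i$.

Order the variables so that $\mu_1\le\dots\le\mu_k$. Since $\theta>0$, we have $\mu_r>0$. Define
\[
Y_i=1+\frac{Z_i-\mu_i}{\mu_r}\quad(i\le r),\qquad
\lambda=r+\frac{1-\mu_1-\dots-\mu_r}{\mu_r}\ge r+\ell=k .
\]
The $Y_i$ are nonnegative and have mean $1$. By Theorem~\ref{thm:clz},
\[
(1-1/k)^r\ge\PP\Big(\sum_{i\le r}Z_i<1\Big)=\PP\Big(\sum_{i\le r}Y_i<\lambda\Big)\ge(1-1/\lambda)^r .
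\]
Hence $\lambda=k$ and equality holds, so $\PP(Y_i=0)=1-1/k$ for $i\le r$. Now $Y_i=0$ is possible only if $\mu_i=\mu_r$, and it then means that $Z_i=0$. Thus $\PP(Z_i=0)=1-1/k$ for $i\le r$. Moreover $k=\lambda=1/\mu_r$, so all $k$ means equal $1/k$. The ordering of the variables was therefore arbitrary, and the conclusion holds for every $i\in[k]$. \qed

\section{Hypergraphs not close to the space barrier}

In this section we settle the non-close case.

\begin{theorem}\label{thm:nonclose}
Let $1/n\ll\gamma\ll\eps\ll1/k$. Let $H$ be a $(k,n)$-graph with $\delta_\ell(H)\ge(\theta-\gamma)n^r$ that is not $\eps$-close. Then $\nu(H)\ge n-1$. If in addition $\delta_\ell(H)>n^r/2$, then $H$ has a perfect matching.
\end{theorem}

We round fractional matchings by Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
Let $\tau\ll\sigma$. Let $f$ be a fractional matching of a $k$-graph $H$ such that $\sum_{e\supseteq\{u,v\}}f(e)\le\tau$ for all distinct vertices $u,v$. Then $\nu(H)\ge(1-\sigma)\sum_ef(e)$.
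\end{theorem}

The absorbing lemma of~\cite{LM}, which is used in~\cite{LWY,HLWY2}, requires a density that exceeds $1/2$ by a constant. Since $\theta$ may be much smaller than $1/2$, we need a replacement.

\begin{lemma}\label{lem:absorb}
Let $1/n\ll\sigma\ll\gamma\ll1/k$, and let $H$ be a $(k,n)$-graph with $\delta_\ell(H)\ge(\theta-\gamma)n^r$. Then there is a balanced set $Z$ with $|Z|\le\gamma n$ such that the following holds for every balanced set $S\subseteq V(H)\setminus Z$ with $|S|\le k\sigma n$. The hypergraph $H[Z\cup S]$ has a matching that misses at most $k$ vertices, and it has a perfect matching if $\delta_\ell(H)>n^r/2$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:nonclose}}
Choose $1/n\ll1/C\ll\sigma\ll\gamma$, and take $Z$ from Lemma~\ref{lem:absorb}. Then $H'=H-Z$ is a $(k,n')$-graph with $n'\ge(1-\gamma)n$ and $\delta_\ell(H')\ge(\theta-2\gamma)n^r$, and it is not $(\eps/2)$-close. By Theorem~\ref{thm:frac}, it has a fractional matching of size at least $(1-\sigma/2)n'$ in which the edges through any two vertices have total weight at most $C/n'$. By Theorem~\ref{thm:kahn}, $H'$ has a matching of size at least $(1-\sigma)n'$. Applying the property of $Z$ to the set $S$ of uncovered vertices of $H'$ completes the proof. \qed

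\subsection{An additive lemma}
The next lemma will control the possible divisibility obstructions.

\begin{lemma}\label{lem:group}
Let $Y_1,\dots,Y_k$ be independent random elements of an abelian group, with finite supports $A_1,\dots,A_k$. Write $A_I=\sum_{i\in I}A_i$ and $A=A_{[k]}$. Let $p>0$, where $p>1/3$ if $\ell\le k/2$, and $p>1/2$ if $\ell=1$. Suppose that
\begin{equation}\label{eq:group}
\PP\Big(\sum_{i\notin L}Y_i=-a\Big)\ge p\qquad\text{for every $\ell$-set $L\subseteq[k]$ and every $a\in A_L$.}
\end{equation}
Then $A$ is a subgroup. If $p>1/3$, then $|A|\le2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:group}, every $\ell$-set $L$ satisfies $|A_L|\le1/p$ and $-A_L\subseteq A_{[k]\setminus L}$. In particular $0\in A$. By extending a smaller set to an $\ell$-set, we also obtain
\begin{equation}\label{eq:incl}
-A_I\subseteq A_{[k]\setminus I}\qquad\text{whenever }|I|\le\ell .
\end{equation}
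If $\ell=1$, then each $A_i$ is a singleton, and so $A=\{0\}$.

Suppose that $\ell\ge2$ and $p>1/3$. Then $|A_i+A_j|\le2$ for all $i\ne j$. We may assume that some $A_i$ has two elements; let $d$ be their difference. By~\eqref{eq:incl}, some $A_j$ with $j\ne i$ also has two elements. For any such $j$, with difference $d'$, the set $\{0,d,d',d+d'\}$ has size two. Thus $d'=d$ and $2d=0$. It follows that $A$ is a coset of the subgroup $\{0,d\}$, and it equals this subgroup because $0\in A$.

It remains to consider $\ell>k/2$. Fix $i$, and split $[k]\setminus\{i\}$ into two sets $I,J$ of size at most $\ell-1$. By~\eqref{eq:incl},
\[
|A_I+A_i|\le|A_J|\le|A_J+A_i|\le|A_I| .
\]
Hence the translates $A_I+a$ with $a\in A_i$ all coincide. So $A_I$, and therefore $A$, is invariant under translation by the elements of $A_i-A_i$. As $i$ was arbitrary, $A$ is invariant under translation by the elements of $A-A$. Since $0\in A$, we get $A-A\subseteq A$.
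\end{proof}

\subsection{Proof of Lemma~\ref{lem:absorb}}
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} in the lattice-based form due to Han~\cite{Han}, which draws on~\cite{KM,LM2}. The additional ingredients are Lemma~\ref{lem:group} and the set $R$ of Step~3. Choose constants with
\[
\sigma\ll\zeta\ll c\ll\mu,1/h\ll\xi\ll\gamma,
\]
where $h$ is an integer. Every vertex has degree at least $n^{\ell-1}\delta_\ell(H)\ge n^{k-1}/(2k)$. Let $\lk(v)$ be the family of $(k-1)$-sets that form an edge with $v$.

\medskip\noindent\textbf{Step 1: cells.}
Call two distinct vertices $u,v\in V_i$ \emph{adjacent} if $|\lk(u)\cap\lk(v)|\ge n^{k-1}/(8k^2)$. There are no $4k$ pairwise non-adjacent vertices in $V_i$, since the union of their links would have more than $2n^{k-1}-\binom{4k}{2}n^{k-1}/(8k^2)>n^{k-1}$ members.

Let $U\subseteq V_i$ with $|U|\ge\xi n$. If some vertex of $U$ is non-adjacent to at least $|U|/4$ other vertices of $U$, replace $U$ by the set of these other vertices, and repeat. The vertices selected in this process are pairwise non-adjacent, so it stops within $4k$ steps. It ends with a set $C$ of size at least $4^{-4k}\xi n$ in which any two vertices have at least $|C|/2-2$ common neighbours. We call $C$ a \emph{cell}.

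Remove cells from $V_i$ one by one until fewer than $\xi n$ vertices remain. The remaining vertices are \emph{exceptional}, and the vertices in cells are \emph{ordinary}. Each class contains at most $K:=4^{4k}/\xi$ cells.

\medskip\noindent\textbf{Step 2: labels.}
For a set $T$ of ordinary vertices, let $\mathbf i(T)$ be the integer vector that records the number of vertices of $T$ in each cell. Call a vector \emph{robust} if it equals $\mathbf i(e)$ for at least $\mu n^k$ edges $e$ consisting of ordinary vertices. Let $G$ be the group of integer vectors indexed by the cells, modulo the subgroup generated by the robust vectors. Let $\phi(T)$ be the image of $\mathbf i(T)$ in $G$. Put $Y_i=\phi(v_i)$, where the $v_i$ are independent uniformly random ordinary vertices of the classes $V_i$.

We claim that~\eqref{eq:group} holds with $p=\delta_\ell(H)/n^r-k\xi$. Fix an $\ell$-set $L$ and cells $C_i\subseteq V_i$ for $i\in L$. At least $\delta_\ell(H)\prod_{i\in L}|C_i|$ edges meet all these cells. At most $r\xi n^r\prod_{i\in L}|C_i|$ of them contain an exceptional vertex. Of the others, at most $K^k\mu n^k\le\xi n^r\prod_{i\in L}|C_i|$ have a vector that is not robust. So at least $pn^r\prod_{i\in L}|C_i|$ of these edges consist of ordinary vertices and satisfy $\phi(e)=0$. This proves the claim.

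If $\ell\le k/2$, then $\theta>1-e^{-1/2}>1/3$. If $\ell=1$, then $\theta\ge5/9$. So Lemma~\ref{lem:group} applies. It shows that the set $A$ of values of $\phi$ on legal $k$-sets of ordinary vertices is a group, of order at most $K^k$. If $\delta_\ell(H)>n^r/2$, then $|A|\le2$.

\medskip\noindent\textbf{Step 3: a reserved set.}
We find a balanced set $R$ of size $k|A|$ with the following property.
\begin{itemize}
\item[$(*)$] For every $a\in A$ there is a legal $k$-set $e_a\subseteq R$ such that $R\setminus e_a$ consists of ordinary vertices and $\phi(R\setminus e_a)=a$. If $\delta_\ell(H)>n^r/2$, then $e_a$ is an edge.
\end{itemize}
If $\delta_\ell(H)\le n^r/2$, choose disjoint legal $k$-sets $R_b$, $b\in A$, of ordinary vertices with $\phi(R_b)=b$. This is possible because the cells are large. Let $R$ be their union, and let $e_a=R_{\phi(R)-a}$.

Suppose that $\delta_\ell(H)>n^r/2$. If $|A|=1$, let $R$ be any edge. If $|A|=2$, then some class $V_i$ contains ordinary vertices $u,v$ with $\phi(u)\ne\phi(v)$. Both have degree greater than $n^{k-1}/2$, so there is $f\in\lk(u)\cap\lk(v)$. Let $f'$ be a legal $(k-1)$-set of ordinary vertices that avoids $V_i\cup f$, and put $R=f\cup f'\cup\{u,v\}$. The complements in $R$ of the edges $f\cup\{u\}$ and $f\cup\{v\}$ are $f'\cup\{v\}$ and $f'\cup\{u\}$. These take both values in $A$, so $(*)$ holds.

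\medskip\noindent\textbf{Step 4: absorbers.}
A \emph{null set} is a nonempty balanced set $T$ of at most $k|A|$ ordinary vertices with $\phi(T)=0$. An \emph{absorber} for $T$ is a set $B$ of $kh$ vertices, disjoint from $T$, such that both $H[B]$ and $H[B\cup T]$ have perfect matchings. We show that every null set $T$ has at least $cn^{kh}$ absorbers.

The vector $\mathbf i(T)$ is a difference of two sums of robust vectors. The number of terms can be bounded in terms of $k$ and $K$, since there are only boundedly many possibilities for $\mathbf i(T)$ and for the set of robust vectors. Choose an edge for each term, all disjoint from each other and from $T$. This gives matchings $Q,Q'$ with $\mathbf i(T\cup V(Q))=\mathbf i(V(Q'))$. Pair the vertices $u\in T\cup V(Q)$ with the vertices $v\in V(Q')$ so that paired vertices lie in the same cell. For each pair $(u,v)$, choose a common neighbour $w$ and sets $f\in\lk(u)\cap\lk(w)$ and $f'\in\lk(w)\cap\lk(v)$, always using new vertices. The \emph{connector} $f\cup\{w\}\cup f'$ has a perfect matching after either $u$ or $v$ is added to it.

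Let $B$ consist of $V(Q)$, $V(Q')$ and all the connectors. Then $H[B]$ has a perfect matching: use $Q$, and add each $v$ to its connector. Also $H[B\cup T]$ has a perfect matching: use $Q'$, and add each $u$ to its connector. Finally, enlarge $B$ by further disjoint edges until $|B|=kh$. In this construction each edge has at least $\mu n^k/2$ choices, each $w$ has at least $n/(3K)$ choices, and each $f$ or $f'$ has at least $n^{k-1}/(9k^2)$ choices. Each set $B$ arises at most $(kh)!$ times. Hence $T$ has at least $cn^{kh}$ absorbers.

Choose $\lfloor\zeta n\rfloor$ balanced $kh$-sets independently and uniformly at random. By Chernoff's bound and a union bound, with probability $1-o(1)$ every null set has at least $c\zeta n/2$ absorbers among them. By Markov's inequality, with probability at least $1/2$ at most $kh^2\zeta^2n$ pairs of them intersect. Fix an outcome with both properties. Delete the sets that meet another chosen set, and then those that meet $R$ or do not span a perfect matching. We are left with a family $\mathcal B$ of disjoint sets that contains at least $c\zeta n/4\ge2\sigma n$ absorbers for each null set.

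\medskip\noindent\textbf{Step 5: the absorbing set.}
Using the bound on the vertex degrees, greedily choose a matching $M_0$ of at most $k\xi n$ edges that avoids $R\cup\bigcup\mathcal B$ and covers all exceptional vertices outside this set. Let $Z=R\cup\bigcup\mathcal B\cup V(M_0)$. Then $Z$ is balanced and $|Z|\le\gamma n$.

Let $S$ be as in the lemma. It is a disjoint union of legal $k$-sets of ordinary vertices, so $a:=-\phi(S)$ belongs to the group $A$. By $(*)$, the balanced set $S'=S\cup(R\setminus e_a)$ satisfies $\phi(S')=0$. Split $S'$ into legal $k$-sets. Every sequence of $|A|$ elements of $A$ has a nonempty subsequence with sum zero. Applying this repeatedly, we partition $S'$ into at most $2\sigma n$ null sets. Assign to them distinct absorbers from $\mathcal B$. Together with $M_0$ and perfect matchings of the unused members of $\mathcal B$, this yields a matching that covers exactly $(Z\cup S)\setminus e_a$. If $\delta_\ell(H)>n^r/2$, we add the edge $e_a$. \qed

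\section{Hypergraphs close to the space barrier}

In the close case we show that the matching number is governed by a set $W$ of vertices and by the sparse hypergraph $H-W$. We use the following classical result.

\begin{theorem}[Daykin and H\"aggkvist~\cite{DH}]\label{thm:DH}
Every $(k,n)$-graph $H$ with $\delta_1(H)>(1-1/k)n^{k-1}$ has a perfect matching.
\end{theorem}

\begin{theorem}\label{thm:close}
Let $1/n\ll\eps\ll\beta\ll1/k$, and let $H$ be an $\eps$-close $(k,n)$-graph with $\delta_\ell(H)\ge(\theta-\eps)n^r$. Then there is a set $W\subseteq V(H)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|W\cap V_i|=(1/k\pm\beta)n$ for every $i\in[k]$;
\item $H-W$ has maximum vertex degree at most $2\beta n^{k-1}$;
\item $\nu(H)\ge\min\{n,\ |W|+\nu(H-W)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take sets $X_i$ as in the definition of closeness. By shrinking them, we may assume that $|X_i|=(1-1/k\pm\eps)n$. Let $X=\bigcup_iX_i$. For a legal $\ell$-set $T$, at most $(\theta+r\eps)n^r$ legal $k$-sets $e\supseteq T$ satisfy $e\setminus T\not\subseteq X$. The degree condition therefore gives
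\begin{equation}\label{eq:T}
\#\{\text{non-edges }e\supseteq T:e\setminus T\not\subseteq X\}\le\#\{\text{edges }e\supseteq T:e\setminus T\subseteq X\}+k\eps n^r .
\end{equation}
For a vertex $v$, let $a(v)$ count the edges $e\ni v$ with $e\setminus\{v\}\subseteq X$. Let $b(v)$ count the non-edges $e\ni v$ for which $e\setminus\{v\}$ has one or two vertices outside $X$. For such a non-edge, $e\setminus\{v\}$ has at least $k-3\ge\ell-1$ vertices in $X$. Summing~\eqref{eq:T} over all $T\ni v$ with $T\setminus\{v\}\subseteq X$, we get
\begin{equation}\label{eq:v}
b(v)\le2^k\big(a(v)+k\eps n^{k-1}\big).
\end{equation}
We have $\sum_{v\in X}a(v)\le k\eps n^k$. Since $k\ge3$, summing~\eqref{eq:v} over $v\in X$ shows that only $O(\eps n^k)$ non-edges have one or two vertices outside $X$.

Define
\[
W=\{v:a(v)\ge\beta n^{k-1}\},\qquad U=V(H)\setminus W .
\]
Then $|W\cap X|\le k\eps n/\beta$. Each vertex of $U\setminus X$ lies in at least $n^{k-1}/4$ non-edges whose other vertices are in $X$, so $|U\setminus X|=O(\eps n)$. Hence $|U\triangle X|\le\sqrt\eps\,n$. This implies (i) and (ii), and also that $|W|=(1\pm2\sqrt\eps)n$. Moreover, every vertex of $W$ lies in at least $\beta n^{k-1}/2$ edges whose other vertices are in $U$.

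Let $F$ be the family of non-edges with one or two vertices in $W$. Then $|F|=O(\sqrt\eps\,n^k)$. Call a vertex \emph{bad} if it lies in more than $2^{k+1}\beta n^{k-1}$ members of $F$. There are at most $\eps^{1/3}n$ bad vertices. A vertex $v\in U$ lies in at most $b(v)+\sqrt\eps\,n^{k-1}$ members of $F$. So by~\eqref{eq:v}, all bad vertices are in $W$.

We now prove (iii). Put
\[
t=\min\{\nu(H-W),\ (n-|W|)_+\},\qquad y=|W|+t-n .
\]
Both $t$ and $|y|$ are at most $2\sqrt\eps\,n$. Remove a matching of size $t$ in $H-W$. Next, greedily remove a matching that covers the bad vertices, in which each edge consists of a bad vertex and $k-1$ vertices of $U$. If $y>0$, remove $y$ further disjoint edges with exactly two vertices in $W$. This can be done greedily, because $H$ has $\Omega(n^k)$ such edges. If $y<0$, discard $|y|$ of the remaining vertices of $U$ from each class.

We have used $O(\eps^{1/3}n)$ vertices. Let $W_i'$ and $U_i'$ be what remains of $W\cap V_i$ and $U\cap V_i$, and let $n'$ be the common size of the remaining classes. By the choice of $y$, we have $\sum_i|W_i'|=n'$. Hence $|U_j'|=\sum_{i\ne j}|W_i'|$ for every $j$. We can therefore partition the remaining vertices into balanced sets $B_1,\dots,B_k$, where $B_i$ consists of $W_i'$ and of $|W_i'|$ vertices from each $U_j'$ with $j\ne i$.

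Each $H[B_i]$ has classes of size at least $n/(2k)$. All its non-edges belong to $F$, and none of its vertices is bad. Since $\beta\ll1/k$, Theorem~\ref{thm:DH} gives a perfect matching in each $H[B_i]$. Only the discarded vertices remain uncovered. Thus
\[
\nu(H)\ge\min\{n,\ |W|+t\}=\min\{n,\ |W|+\nu(H-W)\}.\qedhere
\]
\end{proof}

\section{Hypergraphs with bounded matching number}

In this section we prove Theorem~\ref{thm:phi}. Fix $1\le s\le\ell$, and let $N$ be large.

\subsection{Reduction to a finite problem}
We use the standard sunflower method; compare the bases of intersecting families in~\cite{FW}. Fix $k$ classes of size $N$. A \emph{kernel} is an antichain $\cK$ of at most $k\cdot k!\,(ks)^k$ nonempty legal sets, no $s+1$ of which are pairwise disjoint. Let $H(\cK)$ be the $(k,N)$-graph whose edges are the legal $k$-sets that contain a member of $\cK$. Clearly $\nu(H(\cK))\le s$.

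\begin{lemma}\label{lem:kernel}
Every $(k,N)$-graph $H$ with $\nu(H)\le s$ is contained in $H(\cK)$ for some kernel $\cK$.
\end{lemma}

\begin{proof}
Extend $E(H)$ to a maximal family $\mathcal F$ of nonempty legal sets without $s+1$ disjoint members. Let $\cK$ consist of the minimal members of $\mathcal F$. We only have to bound $|\cK|$.

Suppose that $\cK$ contains a sunflower with $ks+1$ petals and core $C$. Then $C\ne\emptyset$, and $C\notin\mathcal F$ by minimality. By the maximality of $\mathcal F$, there are $s$ disjoint members of $\mathcal F$ that avoid $C$. They cover at most $ks$ vertices, so they avoid some member of the sunflower. This gives $s+1$ disjoint members of $\mathcal F$, a contradiction. By the sunflower lemma~\cite{ER}, $\cK$ has at most $i!\,(ks)^i$ members of size $i$ for each $i\le k$.
\end{proof}

For an $\ell$-set $L\subseteq[k]$, let $\cK_L$ consist of the members of $\cK$ that avoid all classes $V_i$ with $i\in L$. Among the legal $\ell$-sets in these classes, the degree in $H(\cK)$ is least for those that avoid $\bigcup\cK$. Lemma~\ref{lem:kernel} and inclusion--exclusion now give
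\begin{equation}\label{eq:finite}
\Phi_s(N)=\max_{\cK}\ \min_{L\in\binom{[k]}{\ell}}\ \sum_{\substack{\emptyset\ne\mathcal S\subseteq\cK_L\\ \bigcup\mathcal S\text{ legal}}}(-1)^{|\mathcal S|+1}N^{\,r-|\bigcup\mathcal S|}.
\end{equation}
Up to isomorphism, the kernels form a finite list that does not depend on $N$.

We record a consequence. Suppose that a set $Q$ of at most $\ell$ vertices meets all members of $\cK$ of size less than $i$, and all but $b$ members of size $i$. Choosing $L$ so that its classes contain $Q$, we obtain
\begin{equation}\label{eq:Q}
\delta_\ell(H(\cK))\le bN^{r-i}+O(N^{r-i-1}).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:phi}}
Let $\mathcal T_7$ be the Fano plane, and let
\[
\mathcal T_6=\{123,124,345,346,156,256,135,245,146,236\}.
\]
Both families are intersecting. In each of them, every pair of points lies in a triple and is disjoint from exactly two triples. For part (iii) we need the following result from~\cite[Section~3]{FW}.

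\begin{lemma}[Frankl and Wang~\cite{FW}]\label{lem:FW}
Let $\mathcal T$ be a nonempty intersecting $3$-graph in which every pair of vertices is disjoint from at least two edges. Then $\mathcal T$ is isomorphic to $\mathcal T_6$ or $\mathcal T_7$. In both cases, every set that meets all edges of $\mathcal T$ contains an edge of $\mathcal T$.
\end{lemma}

In what follows, $\cK$ is a kernel that attains the maximum in~\eqref{eq:finite}.

\medskip\noindent\emph{Proof of \textup{(i)}.}
For large $N$, the finitely many polynomials in~\eqref{eq:finite} have a fixed order, so $\Phi_s$ coincides with one of them. Take a maximal family of disjoint members of $\cK$ of size less than $j$, and let $Q$ be its union. Then $|Q|\le s(j-1)\le\ell$, and~\eqref{eq:Q} gives $\Phi_s(N)=O(N^{r-j})$. In particular $\Phi_s(N)=0$ if $j>r$. If $j\le r$, consider all $j$-subsets of a legal set of size $\ell+j$. They form a kernel, because $\ell+j<j(s+1)$. For every $L$, some member avoids the classes of $L$. Hence $\Phi_s(N)\ge N^{r-j}$.

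\medskip\noindent\emph{Proof of \textup{(ii)}.}
Put $u=2s-\ell\ge1$. The pairs in a legal set of size $2s+1$ form a kernel. At least $u+1$ of its vertices lie outside any $\ell$ classes, with equality for a suitable choice of classes. So this kernel gives minimum $\ell$-degree
\begin{equation}\label{eq:clique}
N^r-N^{r-u-1}(N-1)^u(N+u)=\binom{u+1}2N^{r-2}+O(N^{r-3}),
\end{equation}
which is the claimed value.

For the upper bound, let $\Gamma$ be the graph formed by the members of $\cK$ of size two. Its edges avoid the singleton members of $\cK$. Apply the Tutte--Berge formula to $\Gamma$, and add the singleton members to the resulting separator. We obtain disjoint sets $S,C_1,\dots,C_c$ with $|C_i|=2s_i+1\ge3$ and $|S|+\sum_is_i\le s$, such that $S$ contains all singleton members and every edge of $\Gamma$ meets $S$ or lies in some $C_i$. Put
\[
u'=\Big(|S|+2\sum_is_i-\ell\Big)_+ .
\]
Then $u'\le u$, with equality only if $S=\emptyset$ and $\sum_is_i=s$. Also $u'\le2\sum_is_i$, since $|S|\le s\le\ell$.

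Take any integers $0\le u_i\le2s_i$ with sum $u'$, and any sets $C_i'\subseteq C_i$ of size $u_i+1$. The set $Q=S\cup\bigcup_i(C_i\setminus C_i')$ has at most $\ell$ vertices. Comparing~\eqref{eq:Q} with~\eqref{eq:clique}, we get
\[
\binom{u+1}2\le\sum_i|E(\Gamma[C_i'])|\le\sum_i\binom{u_i+1}2\le\binom{u'+1}2 .
\]
So $u'=u$, $S=\emptyset$ and $\sum_is_i=s$, and equality holds throughout for every choice of the $u_i$ and $C_i'$. Any given $u_i$ can be chosen positive, so each $C_i$ is a clique of $\Gamma$. The last inequality is strict when two of the $u_i$ are positive, so $c=1$ if $u\ge2$.

A set with at most one vertex in each $C_i$ avoids $s$ disjoint edges of $\Gamma$, and so it is not in $\cK$. Since $\cK$ is an antichain, it follows that $\cK=E(\Gamma)$. If $u\ge2$, then $\cK$ is the kernel used in~\eqref{eq:clique}. If $u=1$, then $Q$ meets all members of $\cK$ but one. Hence $\Phi_s(N)\le N^{r-2}$, and this is the value of~\eqref{eq:clique} for $u=1$.

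\medskip\noindent\emph{Proof of \textup{(iii)}.}
A copy of $\mathcal T_6$ or $\mathcal T_7$ is a kernel exactly when its points lie in distinct classes. The two triples that avoid a given pair cover four points in $\mathcal T_6$ and five points in $\mathcal T_7$. So $\mathcal T_6$ is available for $k\ge6$ and gives minimum $2$-degree $2N^{r-3}-N^{r-4}$. Likewise, $\mathcal T_7$ is available for $k\ge7$ and gives $2N^{r-3}-N^{r-5}$.

It remains to show that $\cK$ is one of these two kernels. It is intersecting, so a member of size at most two would meet all members and force $\delta_2(H(\cK))=0$. Thus there is no such member. By~\eqref{eq:Q}, every pair of vertices is disjoint from at least two triples of $\cK$. By Lemma~\ref{lem:FW}, these triples form a copy of $\mathcal T_6$ or $\mathcal T_7$, and every member of $\cK$ contains one of them. As $\cK$ is an antichain, it has no other members.

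\medskip\noindent\emph{Proof of \textup{(iv)}.}
Take an intersecting $(\ell+1)$-graph that attains $c_\ell$. For large $k$ we can place its vertices in distinct classes, and then~\eqref{eq:finite} gives $\Phi_1(N)\ge c_\ell N^{r-\ell-1}-O(N^{r-\ell-2})$. Conversely, as in (iii), $\cK$ has no member of size at most $\ell$. Its members of size $\ell+1$ form an intersecting family, so some set of at most $\ell$ vertices meets all but at most $c_\ell$ of them. Now~\eqref{eq:Q} gives the matching upper bound. \qed

\section{Proofs of Theorems~\ref{thm:all} and~\ref{thm:perfect}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bounds were shown in Section~1.2. For the upper bound, choose
\[
1/n_0\ll\gamma\ll\eps\ll\beta\ll1/k .
\]
Let $n\ge n_0$ and $0\le m\le n-1$. Suppose for a contradiction that $H$ is a $(k,n)$-graph with $\nu(H)\le m$ and $\delta_\ell(H)>d_{k,\ell}(n,m)$, and that $\delta_\ell(H)>n^r/2$ if $m=n-1$.

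For $s\ge\ell$, the number $P(n,m)$ is a product of $r$ factors $N-z_i$, where the integers $z_i$ are at most $1$ and have sum $s-\ell$. In particular $|z_i|\le k$. Hence, for every $s$,
\begin{equation}\label{eq:first}
\bar\delta(H)\le N^r-(s-\ell)_+N^{r-1}+O(N^{r-2}).
\end{equation}

\medskip\noindent\textbf{Step 1: finding the set $W$.}
If $m=n-1$, let $p=0$. Otherwise choose $p\ge0$ with $2\le n-m-(k-1)p\le k$. Pad $H$ by $p$ to obtain $H^+$, and put $n^+=n+p$ and $m^+=m+kp$. Then $\nu(H^+)\le m^+$ and $1\le n^+-m^+\le k$. Consequently,
\[
q+p=n^+/k+O(1),\qquad N=(1-1/k)n^++O(1).
\]
Since $\bar\delta(H^+)=\bar\delta(H)$, it follows from~\eqref{eq:first} that $\delta_\ell(H^+)\ge(\theta-\gamma)(n^+)^r$. If $m\le n-2$, then $\nu(H^+)\le n^+-2$. If $m=n-1$, then $H^+=H$ has no perfect matching although $\delta_\ell(H)>n^r/2$. In both cases, Theorem~\ref{thm:nonclose} shows that $H^+$ is $\eps$-close.

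Let $W^+$ be the set given by Theorem~\ref{thm:close} for $H^+$. By parts (i) and (ii) of that theorem, $W^+$ contains every vertex that lies in no non-edge. In particular it contains all the new vertices. Put $W=W^+\cap V(H)$, so that $H-W=H^+-W^+$. Write
\[
t=\nu(H-W),\qquad |W\cap V_i|=q+x_i,
\]
and order the classes so that $x_1\le\dots\le x_k$. Part (i) gives $|x_i|\le2\beta N$. Since $m^+<n^+$, part (iii) gives $|W^+|+t\le m^+$, that is,
\begin{equation}\label{eq:budget}
x_1+\dots+x_k+t\le s .
\end{equation}

\medskip\noindent\textbf{Step 2: the terms of order $N^{r-1}$.}
Let $x=x_1+\dots+x_r$. We claim that
\begin{equation}\label{eq:x}
x\ge(s-\ell)_+ .
\end{equation}
Every edge of $H-W$ meets the vertex set of a maximum matching of $H-W$. By Theorem~\ref{thm:close}(ii), $H-W$ therefore has $O(\beta tN^{k-1})$ edges. So some legal $\ell$-set in the last $\ell$ classes of $H-W$ has degree $O(\beta tN^{r-1})$ in $H-W$. Counting the non-edges through this set and using $|x_i|\le2\beta N$, we obtain
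\begin{align*}
\bar\delta(H)&\ge\prod_{i\le r}(N-x_i)-O(\beta tN^{r-1})\\
&\ge N^r-xN^{r-1}-O(\beta)\Big(t+\sum_{i\le r}|x_i|\Big)N^{r-1}.
\end{align*}
We have $x\le rx_r$, and~\eqref{eq:budget} gives $x+\ell x_r+t\le s$. Hence $|x_r|$ and $t$ are $O(1+|x|)$. The same holds for every $|x_i|$ with $i\le r$, because $x-(r-1)x_r\le x_i\le x_r$. Comparison with~\eqref{eq:first} now yields
\[
x\ge(s-\ell)_+-O(\beta)(1+|x|).
\]
As $x$ is an integer and $\beta\ll1/k$, this proves~\eqref{eq:x}.

\medskip\noindent\textbf{Step 3: the exact count.}
There are two cases.

\smallskip
\emph{Case 1: $x_r\ge1$.} By~\eqref{eq:budget} and~\eqref{eq:x},
\[
s\ge x+\sum_{i>r}x_i+t\ge(s-\ell)_++\ell+t .
\]
This forces $s\ge\ell$, $t=0$, $x=s-\ell$, and $x_i=1$ for all $i>r$. So $H-W$ has no edges, and $\bar\delta(H)\ge\prod_{i\le r}(n-w_i)$, where $w_i=q+x_i$. The integers $w_1,\dots,w_r$ lie in $[0,q+1]$ and have sum $m-\ell(q+1)$. If two of them satisfy $0<w_i\le w_{i'}<q+1$, then replacing them by $w_i-1$ and $w_{i'}+1$ decreases the product. So the product is least when at most one of them differs from both $0$ and $q+1$, and it then equals $P(n,m)$. Hence $\delta_\ell(H)\le n^r-P(n,m)\le d_{k,\ell}(n,m)$, a contradiction.

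\smallskip
\emph{Case 2: $x_r\le0$.} By~\eqref{eq:x}, we have $s\le\ell$ and $x_1=\dots=x_r=0$. Thus $W$ has at least $q$ vertices in every class. Delete $q$ vertices of $W$ from each class, and call the resulting $(k,N)$-graph $H'$. By~\eqref{eq:budget}, $\nu(H')\le\sum_ix_i+t\le s$. Therefore
\[
\bar\delta(H)\ge\bar\delta(H')\ge N^r-\Phi_s(N).
\]
Hence $\delta_\ell(H)\le n^r-N^r+\Phi_s(N)\le d_{k,\ell}(n,m)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Apply Theorem~\ref{thm:all} with $m=n-1$. By~\eqref{eq:P} and Theorem~\ref{thm:phi}(i), we have $d_{k,\ell}(n,n-1)=\theta n^r+O(n^{r-1})$. If $\theta<1/2$, it follows that $D(n,n-1)=\lfloor n^r/2\rfloor$.

Suppose that $\theta>1/2$, so that $D(n,n-1)=d_{k,\ell}(n,n-1)$. Bernoulli's inequality gives $\theta\le r/k$, and hence $2\ell<k$. Thus Theorem~\ref{thm:phi}(ii) applies whenever $\ell/2<s\le\ell$. Together with~\eqref{eq:P}, this proves the formula for $s\ne\ell$.

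Let $s=\ell$. Then $N^r-\Phi_\ell(N)=N^{r-\ell-1}(N-1)^\ell(N+\ell)$ counts the words in $[N]^r$ that have at most one entry $1$ among the first $\ell+1$ positions. On the other hand, $P(n,n-1)=(N-1)^{r-1}(N-1+r)$ counts the words that have at most one entry $1$ in total. So $P(n,n-1)\le N^r-\Phi_\ell(N)$, and $d_{k,\ell}(n,n-1)=n^r-P(n,n-1)$, as required.
\end{proof}

\begin{remark}\label{rem:space}
Let $m=n-1$, $\theta>1/2$ and $0<s<\ell$. Then no space barrier is extremal. Indeed, let $H$ be the space barrier defined by a set $W^*$ of $m$ vertices, and suppose that $\delta_\ell(H)\ge n^r-N^r$. Steps~1 and~2 above use only~\eqref{eq:first} and $\delta_\ell(H)>n^r/2$, so they apply to $H$. They give a set $W\supseteq W^*$ with $|W|\le m$, so $W=W^*$. Since $s<\ell$, Case~1 cannot occur. Hence $x_1=\dots=x_r=0$, and $\delta_\ell(H)=n^r-N^r$. However, $\Phi_s(N)>0$ by Theorem~\ref{thm:phi}(i), because $j\le\ell+1\le r$.
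\end{remark}

\end{document}
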